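\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\peakkkk}{\ensuremath{\langle k k k\rangle}}
\newcommand{\peakkk}{\ensuremath{\langle k k 0\rangle}}
\newcommand{\peakk}{\ensuremath{\langle k 0 0\rangle}}
\newcommand{\peakW}{\ensuremath{\langle 1\,0\,\tfrac12\rangle}}
\newcommand{\ex}{\mathcal{J}}
\renewcommand{\vec}{\bm}

\begin{document}

\title{Origin and intensity of the \peakkkk\ reflections in multi-$\vec{k}$ configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triple-$\vec{k}$ phases of the uranium rock salts show weak reflections of the form \peakkkk, whose symmetry is understood but whose intensity has not been explained. We calculate them within standard scattering theory. For $k=\frac12$ they vanish exactly for any combination of cubic crystal field, isotropic interactions and diagonal anisotropic exchange. In mean-field theory they vanish for every bilinear exchange. They are produced by a single component of the quadrupolar interaction, which tilts 24 of the 32 moments in the magnetic cell, and we obtain their amplitude in closed form. With the bare Coulomb coupling between U$^{3+}$ ions and no parameter fitted to these reflections, the calculated ratio to the primary intensity in UAs$_{0.8}$Se$_{0.2}$ at 70~K is about $2\times10^{-4}$; the observed ratio is of order $10^{-4}$. In the same approximation $I_{\peakkkk}\propto I_{\peakkk}^2/I_{\peakk}$, which gives a temperature exponent of 1.6 against the measured 1.5. We predict a further family of reflections at \peakW, with one third of the squared structure factor. For incommensurate $k$ we find a second contribution, due to exchange alone.
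\end{abstract}
\maketitle

\section{INTRODUCTION}

Multi-$\vec{k}$ configurations were introduced by Kouvel and Kasper \cite{Kouvel} more than sixty years ago, and it is still difficult to tell them from a mixture of single-$\vec{k}$ domains. A reflection that needs all the propagation vectors at once removes the ambiguity. If its intensity could be calculated, it would also give information on the interactions between the ions.

Such a reflection was found by Bernhoeft \textit{et al.} \cite{Bernhoeft} in UAs$_{0.8}$Se$_{0.2}$, using resonant x-ray scattering (RXS) at the U $M_4$ edge. This compound orders at $T_N\approx124$~K. Between $T^*\approx50$~K and about 119~K it contains three longitudinal waves \peakk\ with $k=\frac12$ reciprocal lattice units \cite{Kuznietz}. The $F^{(1)}$ term of the electric dipole (E1) amplitude \cite{Hannon,Hill} detects these waves, and the $F^{(2)}$ term detects the accompanying quadrupoles at \peakkk\ \cite{Longfield}. The additional reflections lie at \peakkkk\ and have about $10^{-4}$ of the primary intensity. They behave as $F^{(1)}$ scattering from a moment along $\langle111\rangle$, although the accepted structure has no such Fourier component. Their origin was left open.

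The reflections were later seen with neutrons \cite{Blackburn}, and by RXS in incommensurate USb$_{0.9}$Te$_{0.1}$ \cite{Detlefs}. Detlefs \textit{et al.} \cite{Detlefs} identified them with a dipole harmonic allowed by a fourth-order Landau invariant, first written for CeAl$_2$ by Shapiro \textit{et al.} \cite{Shapiro} Blackburn and Bernhoeft \cite{BB1,BB2} proposed instead to extend the cross section by higher quantum correlators. As Ref.~\onlinecite{Detlefs} points out, neither argument specifies the intensity relative to the primary peaks. We know of no later calculation of it.

In this paper we determine which interactions cannot give the harmonic, identify one that does, and calculate the amplitude and its temperature dependence. The symmetry statements are exact. The amplitudes are derived in mean-field theory, to first order in the quadrupolar interaction. All experimental values are taken from the literature.

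\section{THEORETICAL DETAILS AND RESULTS}

We take ions of angular momentum $J$ on a rigid fcc lattice of parameter $a$, and set $k_B=1$. With the origin at the centre of a uranium tetrahedron, the sites are $\vec{r}=(a/4)(p_x,p_y,p_z)$, where the $p_\mu$ are odd and $p_x+p_y+p_z\equiv3 \pmod 4$. Define
\begin{equation}
\theta_\mu=2\pi k r_\mu/a,\qquad s_\mu=\sqrt2\sin\theta_\mu,\qquad c_\mu=\sqrt2\cos\theta_\mu .
\end{equation}
Until stated otherwise $k=\frac12$, so that $s_\mu,c_\mu=\pm1$. Since $s_\mu c_\mu=\sin(\pi p_\mu/2)$, the 32 sites of the magnetic cell correspond to the 32 choices of signs with $s_xs_ys_z=c_xc_yc_z$. The accepted $3\vec{k}$ structure is
\begin{equation}
\vec{m}\equiv\langle\vec{J}\rangle=A\,(s_x,s_y,s_z).
\label{eq:ideal}
\end{equation}

We first find every moment pattern with the symmetry of Eq.~(\ref{eq:ideal}). Write $m_x=s_xF(\vec{s},\vec{c})$. The twofold rotations about the cube axes reverse pairs of the $s_\mu$ at fixed $\vec{c}$. They connect all four sites with a given $\vec{c}$, so $F$ depends on $\vec{c}$ only. The translation $a(1,1,1)$ combined with time reversal gives $F(-\vec{c})=F(\vec{c})$. The mirror $y\leftrightarrow z$ combined with time reversal makes $F$ symmetric in $c_y$ and $c_z$. Hence
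\begin{equation}
m_x=s_x\left[A+B\,c_yc_z+C\,c_x(c_y+c_z)\right],
\label{eq:general}
\end{equation}
and the threefold axis gives $m_y$ and $m_z$ by cyclic permutation. There are exactly three amplitudes.

Table~\ref{tab:peaks} lists the structure factors $\vec{M}(\vec{Q})=N^{-1}\sum_j\vec{m}_je^{i\vec{Q}\cdot\vec{r}_j}$. The three patterns have mean squares $3A^2$, $3B^2$ and $6C^2$, shared equally among 6, 4 and 6 inequivalent wave vectors; this gives the moduli. The $B$ pattern is $-B\nabla_\theta(c_xc_yc_z)$ and is therefore longitudinal. The part of the $C$ pattern with wave vectors $(1,0,\pm\frac12)$ is the helix $Cs_xc_x(c_z,s_z,0)$.

\begin{table}
\caption{Dipole structure factors of Eq.~(\ref{eq:general}) for $k=\frac12$.}
\label{tab:peaks}
\begin{ruledtabular}
\begin{tabular}{cccc}
Reduced wave vector & Example & Direction of $\vec{M}$ & $|\vec{M}|^2$\\
\hline
$(0,0,\frac12)$ & $(0,0,\frac52)$ & $(0,0,1)$ & $A^2/2$\\
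$(\frac12,\frac12,\frac12)$ & $(\frac12,\frac12,\frac52)$ & $(1,1,1)$ & $3B^2/4$\\
$(1,0,\frac12)$ & $(1,0,\frac52)$ & $(1,\pm i,0)$ & $C^2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Time-even quantities are periodic under $a(1,1,1)$, whereas $e^{i\vec{Q}\cdot\vec{r}}$ changes sign at every position in the table. Only $F^{(1)}$ therefore contributes there in E1, and there is no $\sigma\rightarrow\sigma$ intensity. A $2\vec{k}$ domain has period $a$ along its third axis and gives no \peakkkk\ peak. This recovers the known polarisation, azimuthal dependence and loss of intensity below $T^*$ \cite{Bernhoeft,Detlefs}. The problem is to calculate $B$.

For a large class of Hamiltonians $B$ is exactly zero. Let $P_x$ reverse $J_x$ on every ion, leaving $J_y$, $J_z$ and the positions unchanged. It is the product of time reversal and a $\pi$ rotation of the moments about $x$. Define $P_y$ and $P_z$ similarly, and let the ordered state be selected by a vanishing field $-\eta\sum_i\vec{s}_i\cdot\vec{J}_i$. \emph{If the Hamiltonian is invariant under the three $P_\mu$, then $B=C=0$ at every temperature, with all fluctuations included.}

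To see this, combine $P_\mu$ with a translation by $a$ along the axis $\mu$. This is a spin-space-group operation in the sense of Brinkman and Elliott \cite{Brinkman}. It preserves both the Hamiltonian and the field, and hence the thermal state of any periodic sample made of whole magnetic cells. The translation reverses $s_\mu$ and $c_\mu$, so $F$ must be even in each $c_\mu$ separately. Thus $B=C=0$ for every size and every $\eta$, and so also in the limit. The class includes any cubic crystal field, all isotropic two-ion and many-ion interactions, and all exchange of the form $\ex^{\mu\mu}_{ij}J_i^\mu J_j^\mu$. For these interactions the Landau invariant is allowed by the space group but generates nothing.

We now consider the Hamiltonian $H_0+V$, where
\begin{align}
H_0&=\sum_iH_{\rm CF}(\vec{J}_i)-\tfrac12\sum_{i\ne j}\ex^{\mu\nu}(\vec{d}_{ij})J_i^\mu J_j^\nu,\\
V&=\tfrac12\sum_{i\ne j}K^{\mu\nu,\mu'\nu'}(\vec{d}_{ij})\,O_i^{\mu\nu}O_j^{\mu'\nu'}.
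\end{align}
Cartesian indices are summed in these two equations, $\vec{d}_{ij}$ is the bond vector, and $O^{\mu\nu}=\frac12(J^\mu J^\nu+J^\nu J^\mu)-\frac13\delta^{\mu\nu}J(J+1)$. The couplings have the symmetry of the lattice and any summable range. Models of the type $H_0$, with a cubic crystal field and anisotropic exchange, have long been used for these compounds \cite{Jensen}. Interactions of the type $V$ are well known in the actinides \cite{Santini}.

The exchange matrix preserves both the symmetry and the wave vectors of a pattern. Each of the three patterns in Eq.~(\ref{eq:general}) is therefore an eigenvector, and we call the eigenvalues $\lambda_A$, $\lambda_B$ and $\lambda_C$. Let $\Phi(\vec{m})$ be the free energy of one ion in the crystal field at fixed moment. The mean-field free energy of $H_0$ can be written
\begin{equation}
\sum_i\left[\Phi(\vec{m}_i)-\tfrac12\lambda_Am_i^2\right]
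+\tfrac12\sum_{ij}\vec{m}_i\cdot(\lambda_A\delta_{ij}-\ex_{ij})\,\vec{m}_j .
\label{eq:free}
\end{equation}
We make two assumptions, which express the observed wave vector and easy axis. First, $\lambda_A$ is the largest exchange eigenvalue and belongs only to the longitudinal \peakk\ waves. Second, the bracket in Eq.~(\ref{eq:free}) has its absolute minima at eight points along $\langle111\rangle$, with positive curvature.

The second sum is then non-negative, and vanishes only if each $m_\mu$ is a combination of $s_\mu$ and $c_\mu$. The first sum is least when every $|m_\mu|$ has the same value $A$. Both conditions hold only for $m_\mu=\pm As_\mu$ or $\pm Ac_\mu$. The absolute minima are thus Eq.~(\ref{eq:ideal}) and its symmetry copies, 64 states in all. \emph{In mean-field theory $H_0$ gives $B=C=0$ even when the exchange has off-diagonal components.}

We treat $V$ as a perturbation of this state. Let $\chi_\parallel$ and $\chi_\perp$ be the single-ion susceptibilities along and across the ordered moment. Positive curvature means that $\chi_\parallel\lambda_A<1$ and $\chi_\perp\lambda_A<1$. The Hessian of Eq.~(\ref{eq:free}) is then positive definite, so a weak $V$ moves the minimum smoothly and preserves its symmetry.

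On a site with $\vec{s}=(1,1,1)$ the unperturbed state is invariant under permutations of $J_x,J_y,J_z$. The states on the other sites follow by applying the $P_\mu$. The quadrupoles are therefore
\begin{equation}
\langle O^{xx}\rangle=0,\qquad \langle O^{yz}\rangle=D\,s_ys_z,
\end{equation}
and cyclically, where $D$ is the amplitude seen at \peakkk. To find the field they produce, write $\vec{d}=(a/2)\vec{n}$ and use
\[
s_y(\vec{r}+\vec{d})=s_y\cos\pi kn_y+c_y\sin\pi kn_y .
\]
By mirror symmetry, a component of $K$ is odd in $n_\mu$ if the index $\mu$ occurs an odd number of times, and even otherwise. The sum over $n_x$ thus removes $K^{xy,yz}$ and $K^{xz,yz}$. The component $K^{yz,yz}$ selects the product of cosines, and the components $K^{\mu\mu,yz}$ select the product of sines. The sums for $K^{yy,yz}$ and $K^{zz,yz}$ are equal, and $O^{yy}+O^{zz}=-O^{xx}$. The potential acting on an ion is consequently
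\begin{equation}
W=2D\sum_{\rm cyclic}\left[w'\,s_ys_z\,O^{yz}+w\,c_yc_z\,O^{xx}\right],
\label{eq:W}
\end{equation}
where
\begin{equation}
w=\sum_{\vec{n}}\left(K^{xx,yz}-K^{yy,yz}\right)\sin\pi kn_y\,\sin\pi kn_z .
\label{eq:w}
\end{equation}

The term in $w'$, which contains the cosine sum, has the trigonal symmetry of the ordered ion and only changes $A$. The term in $w$ vanishes on the 8 sites with $c_x=c_y=c_z$. On each of the other 24 it is a tetragonal crystal field $4DwO^{\mu\mu}$ along one cube axis. This field exerts a torque on a moment lying along $\langle111\rangle$.

Let $\gamma=\partial\langle O^{xx}\rangle/\partial h_x$ on a site with $\vec{s}=(1,1,1)$, where $\vec{h}$ is the molecular field. By reciprocity, $\gamma$ is also the response of $m_x$ to a field conjugate to $O^{xx}$. The responses of $m_x$ to $O^{yy}$ and $O^{zz}$ are equal and all three sum to zero, so these two are $-\gamma/2$. On a general site each is multiplied by $s_x$. The direct effect of the term in $w$ is therefore
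\begin{equation}
\delta m^0_x=b\,s_x\left[c_yc_z-\tfrac12c_x(c_y+c_z)\right],\qquad b=-2Dw\gamma .
\label{eq:bare}
\end{equation}
The full change obeys $\delta\vec{m}=\delta\vec{m}^0+\chi\ex\,\delta\vec{m}$, with $\chi^{\mu\nu}=\chi_\perp\delta^{\mu\nu}+\frac13(\chi_\parallel-\chi_\perp)s_\mu s_\nu$. Inserting Eq.~(\ref{eq:general}) gives
\begin{align}
B&=b+\chi_\perp\lambda_BB+\tfrac13(\chi_\parallel-\chi_\perp)(\lambda_BB+2\lambda_CC),\\
C&=-\tfrac12b+\chi_\perp\lambda_CC+\tfrac13(\chi_\parallel-\chi_\perp)(\lambda_BB+2\lambda_CC).
\end{align}
The first equation plus twice the second gives $B+2C=\chi_\parallel(\lambda_BB+2\lambda_CC)$. Their difference gives $B-C=\frac32b+\chi_\perp(\lambda_BB-\lambda_CC)$. Hence
\begin{equation}
B=-\frac{6\,w\,D\,\gamma}{2(1-\chi_\perp\lambda_B)+\xi\,(1-\chi_\perp\lambda_C)},\qquad
C=-\frac{\xi}{2}B,\qquad
\xi=\frac{1-\chi_\parallel\lambda_B}{1-\chi_\parallel\lambda_C}.
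\label{eq:main}
\end{equation}
This is the main result. It holds for any $J$, temperature, crystal field and exchange that satisfy the two assumptions. Every factor $1-\chi\lambda$ is positive, since $\lambda_B,\lambda_C<\lambda_A$. The whole quadrupolar interaction enters through the one number $w$.

Equation~(\ref{eq:main}) simplifies when the crystal field selects the easy axis but is weak compared with the exchange. The state of the ion then rotates rigidly with $\vec{h}$, whose magnitude is $h=\sqrt3\lambda_AA$. Thus $\chi_\perp=1/\lambda_A$ and $\langle O^{xx}\rangle=3D(h_x^2/h^2-\frac13)$. Differentiating at $h_x^2=h^2/3$ gives $\gamma=4D/(3\lambda_AA)$, so that
\begin{equation}
B=-\frac{8w}{3\Lambda}\,\frac{D^2}{A},\qquad
\Lambda=\tfrac23(\lambda_A-\lambda_B)+\tfrac13\xi(\lambda_A-\lambda_C).
\label{eq:weak}
\end{equation}
The stiffness $\Lambda$ depends on temperature only through $\xi$, and is constant if $\lambda_B=\lambda_C$.

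The last condition is natural for these compounds. Critical scattering in UAs shows that a longitudinal moment component is coupled strongly within its ferromagnetic sheet and weakly between sheets \cite{Sinha}. The simplest such exchange is diagonal, with Fourier transform
\begin{equation}
\ex^{xx}(\vec{q})=4\ex_0\cos\pi q_y\cos\pi q_z-2\ex_2\cos2\pi q_x,\qquad \ex_0\gg\ex_2>0 .
\label{eq:sheet}
\end{equation}
It satisfies the first assumption, with $\lambda_A=4\ex_0+2\ex_2$ and $\lambda_B=-\lambda_C=2\ex_2$. Hence $\xi\simeq1$ and $\Lambda\simeq\lambda_A$.

For a single multiplet with spherical intermediate states, $F^{(1)}$ and $F^{(2)}$ are proportional to the dipole and the quadrupole \cite{Nagao}. The three intensities then vary as $A^2$, $D^2$ and $B^2$, and Eq.~(\ref{eq:weak}) at constant $\Lambda$ gives
\begin{equation}
I_{\peakkkk}\propto I_{\peakkk}^{\,2}\big/I_{\peakk}.
\label{eq:law}
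\end{equation}
Between 70 and 117~K the measured $I_{\peakk}$, $I_{\peakkk}$ and $I_{\peakkkk}$ have approximate relative exponents $0.4:1:1.5$ \cite{Bernhoeft}. From the first two, Eq.~(\ref{eq:law}) gives $2-0.4=1.6$ for the third. The lowest-order Landau relation $B\propto A^3$ gives 1.2.

For the magnitude we evaluate the one part of $w$ that is known in advance, the Coulomb interaction between the $5f$ charge clouds. The quadrupole moment of an ion is $\Theta^{\mu\nu}=-\frac32e\alpha_J\langle r^2\rangle O^{\mu\nu}$, where $\alpha_J$ is the Stevens factor \cite{Stevens}. The energy of a pair is $\frac19\Theta_i^{\mu\nu}\Theta_j^{\mu'\nu'}\partial_\mu\partial_\nu\partial_{\mu'}\partial_{\nu'}d^{-1}$, summed over indices. Thus
\[
K^{\mu\nu,\mu'\nu'}=\tfrac14\left(e\alpha_J\langle r^2\rangle\right)^2\partial_\mu\partial_\nu\partial_{\mu'}\partial_{\nu'}d^{-1}.
\]
By Laplace's equation, the sum of $K^{yy,yz}$ in Eq.~(\ref{eq:w}) is $-\frac12$ times that of $K^{xx,yz}$. Therefore
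\begin{equation}
w=\frac{3\left(e\alpha_J\langle r^2\rangle\right)^2}{8\,(a/2)^5}\,S,\qquad
S=\sum_{\vec{n}\neq0}\frac{15\,n_yn_z(7n_x^2-n^2)}{n^9}\sin\pi kn_y\,\sin\pi kn_z ,
\label{eq:coulomb}
\end{equation}
where $n_x+n_y+n_z$ is even. The sum converges absolutely. For $k=\frac12$ the shells $n^2=2$, 6, 10 and 14 contribute $-5.303$, $0.832$, $0.114$ and $-0.070$, giving $S\simeq-4.43$. Further shells up to $n^2=46$ move the partial sum by less than 0.03.

For U$^{3+}$ we use $J=\frac92$, $\alpha_J=-7/1089$ and $\langle r^2\rangle\simeq2.35$~a.u.\ $=0.658$~\AA$^2$ \cite{Desclaux}. With $a\simeq5.78$~\AA\ and $e^2=14.40$~eV\,\AA, this gives $w=-2.12$~$\mu$eV $=-0.0246$~K. The exchange is fixed by the ordering temperature, $\lambda_A=3T_N/[J(J+1)]=15.0$~K. With $m=\sqrt3A$ and $y=\lambda_Am/T$, the single-ion averages are
\begin{equation}
m=5\coth5y-\tfrac12\coth\tfrac y2,\qquad 3D=J(J+1)-\tfrac32m\coth\tfrac y2 .
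\end{equation}
At 70~K, the temperature of the energy scans in Ref.~\onlinecite{Bernhoeft}, the solution is $y=0.788$, $A=2.12$ and $D=3.35$. Equation~(\ref{eq:weak}) with $\Lambda=\lambda_A$ then gives
\begin{equation}
\frac BA=0.011,\qquad
\frac{|\vec{M}_{\peakkkk}|^2}{|\vec{M}_{\peakk}|^2}=\frac32\left(\frac BA\right)^2=1.8\times10^{-4}.
\label{eq:number}
\end{equation}
On the 24 affected sites the change of moment is of the type $B(2,-1,-1)$ added to $A(1,1,1)$. It is a tilt through $\sqrt2B/A\simeq0.9^\circ$.

The polarisation factor changes this ratio little on average. For a reflection whose moment makes an angle $\alpha$ with $\vec{Q}$, the $\sigma\rightarrow\pi$ factor is $(\sin\vartheta\cos\alpha+\cos\vartheta\sin\alpha\cos\psi)^2$, where $\vartheta$ is the Bragg angle and $\psi$ the azimuth \cite{Hill}. At 3.724~keV it is 0.52 for $(0,0,\frac52)$. For $(\frac12,\frac12,\frac52)$, where $\cos\alpha=7/9$, its azimuthal average is 0.43. The calculated mean intensity ratio is thus $1.5\times10^{-4}$, to be compared with the observed value of order $10^{-4}$.

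Finally we take $k$ incommensurate, and expand about a continuous transition to the $3\vec{k}$ state. The paramagnetic susceptibility there is $\chi_0=1/\lambda_A$. We keep the names $B$ and $C$ for the coefficients of the patterns in Eq.~(\ref{eq:general}), although other harmonics are now present. For one ion, cubic symmetry gives to leading order
\begin{gather}
h_x=m_x/\chi_0+u'm_x^3+u\,m_x(m_y^2+m_z^2),\label{eq:eos}\\
\langle O^{yz}\rangle=g_5m_ym_z,\qquad \langle O^{xx}\rangle=g_3(m_x^2-\tfrac13m^2).
\end{gather}
The calculation leading to Eq.~(\ref{eq:bare}) applies with $D=g_5A^2$ and $\gamma=\frac43g_3\chi_0A$. The diagonal quadrupoles are now modulated along the cube axes, but by mirror symmetry they produce only diagonal fields varying as $\cos2\theta_\mu$. These do not contribute to $B$ at order $A^3$. The quadrupolar part of $B$ is therefore $b/(1-\chi_0\lambda_B)$.

There is now also a contribution at $V=0$. Call a term in $m_x$ ordinary if it is odd under $\theta_x\to\theta_x+\pi$ and even under the same shift of $\theta_y$ or $\theta_z$. Local nonlinearities and diagonal exchange turn ordinary terms into ordinary terms. The $B$ and $C$ patterns are not ordinary.

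At third order, Eq.~(\ref{eq:eos}) drives the ordinary harmonic $m_x\propto s_x\cos2\theta_y$ with a source of strength $uA^3$. The exchange component $\ex^{xy}$ couples this harmonic to $m_y\propto c_x\sin2\theta_y$, which belongs to the $C$ pattern. Solving the two coupled equations gives
\begin{equation}
C=uGA^3,\qquad
G=\left.\frac{\ex^{xy}}{(\lambda_A-\ex^{xx})(\lambda_A-\ex^{yy})-(\ex^{xy})^2}\right|_{\vec{q}=(k,2k,0)} .
\end{equation}
This is the only third-order term that is not ordinary. At fifth order it reaches \peakkkk\ through the term $2um_x(m_y\delta m_y+m_z\delta m_z)$ of the linearised Eq.~(\ref{eq:eos}). Since $s_y\sin2\theta_y=\frac12c_y$ plus a third harmonic, that term contains $2uA^2C\,s_xc_yc_z$. Hence $(\lambda_A-\lambda_B)B=-2uA^2C$ at $V=0$. Adding the leading terms of the two mechanisms,
\begin{equation}
B=-\frac{\tfrac83\,w\,g_3g_5A^3+2u^2G\,A^5}{\lambda_A-\lambda_B}.
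\label{eq:inc}
\end{equation}
At $k=\frac12$ one has $\ex^{xy}(k,2k,0)=-\sum_{\vec{n}}\ex^{xy}\sin\pi kn_x\sin2\pi kn_y=0$. The second term then vanishes, as Eq.~(\ref{eq:free}) requires.

\section{DISCUSSION}

The mechanism for $k=\frac12$ has three steps. Two of the magnetic waves align the $5f$ charge clouds in a pattern with wave vector $(0,k,k)$. That pattern produces a tetragonal field at the neighbouring ions. The field modulates their response to the third wave, and a dipole appears at $(k,k,k)$. Neither a new term in the cross section nor a dynamic state above $T^*$ is needed.

Bernhoeft \textit{et al.} \cite{Bernhoeft} had considered a product of a \peakk\ moment with a \peakkk\ splitting of the $3d$ core levels, but had no physical source for that splitting. The tensor product here is of the same kind. The field, however, acts on the $5f$ shell in equilibrium, so the result is a real moment that neutrons also see. A similar division of sites into cubic and uniaxial ones, in the ratio $1:3$, is known for the oxygen ions in the triple-$\vec{q}$ phase of NpO$_2$ \cite{Sakai}.

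The agreement of Eq.~(\ref{eq:number}) with experiment should be read as one of order of magnitude. The estimate uses free-ion moments, a weak crystal field and the exchange of Eq.~(\ref{eq:sheet}). It omits screening, hybridisation, coupling through the lattice, higher multipoles, and fluctuations acting through off-diagonal exchange. A measured crystal field and further quadrupolar couplings can be inserted in Eq.~(\ref{eq:main}). What the estimate shows is that an interaction which must be present is already of the right size. Likewise the published exponents are only approximate. They support Eq.~(\ref{eq:law}), but do not exclude a law such as $I_{\peakk}I_{\peakkk}$, which gives 1.4.

The most direct test is the third line of Table~\ref{tab:peaks}. Equation~(\ref{eq:main}) predicts
\begin{equation}
|\vec{M}_{\peakW}|^2\big/|\vec{M}_{\peakkkk}|^2=\xi^2/3\simeq1/3 ,
\end{equation}
independently of $w$ and $\gamma$. The reflection $(1,0,\frac52)$ is accessible at the $M_4$ edge. It should have the $F^{(1)}$ line shape, no $\sigma\rightarrow\sigma$ intensity, and a moment rotating in the plane normal to $[001]$. A $2k$ displacement wave acting on the primary moment can scatter at the same position. Its moment lies along $[001]$, so an azimuthal scan would separate the two.

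For USb$_{0.9}$Te$_{0.1}$ our account is less complete. There $k=0.596$, $T_N\approx200$~K, and the measured ratio at 140~K is $1.7\times10^{-4}$ \cite{Detlefs}. For incommensurate $k$ the ratio of squared structure factors is $\frac34(B/A)^2$, so that $|B/A|\approx0.015$ if polarisation factors are neglected. For a free ion with $J=\frac92$, expansion of the thermal averages gives $g_3=g_5=32/55$ and $u=u'=0.0247\lambda_A$. The primary amplitude obeys $uA^2=\frac27\lambda_A(1-T/T_N)$.

We extrapolate Eq.~(\ref{eq:inc}) to 140~K with $a\simeq6.2$~\AA, for which the Coulomb value is $w\simeq-0.016$~K. If the coupling within sheets dominates, the first term gives only $B/A\approx0.002$. The second gives $|B/A|\approx0.015|\zeta|$, where $\zeta=\lambda_A^2G/(\lambda_A-\lambda_B)$ measures the off-diagonal exchange. The observation thus requires either $|\zeta|$ of order one or a quadrupolar coupling several times the Coulomb value. We have no independent value for either, and so do not predict the intensity in this compound. The two terms can be distinguished near $T_N$, where they give $I_{\peakkkk}\propto I_{\peakk}^3$ and $I_{\peakk}^5$ respectively.

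We end with the neutron intensities, which do not follow a simple dipole form factor \cite{BB2}. They are not expected to. Even the undistorted structure of Eq.~(\ref{eq:ideal}) carries an octupole $J_xJ_yJ_z\propto s_xs_ys_z$ at \peakkkk, as noted in Ref.~\onlinecite{Bernhoeft}. It does not enter the E1 amplitude, but it scatters neutrons at finite $Q$ through the usual multipole terms \cite{Balcar}. Its amplitude is the transverse part of $(Q_yQ_z,Q_zQ_x,Q_xQ_y)$ times a radial factor, and it interferes with that of $B$. Both amplitudes vanish for $\vec{Q}$ along $\langle111\rangle$, where the reflections are indeed absent \cite{BB2}. We have not fitted the neutron data. Such a fit, with $|B|$ fixed by RXS, would be a further test of the theory.

\end{document}
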